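\documentclass[a4paper,12pt,oneside]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}

\makeatletter
\def\blfootnote{\xdef\@thefnmark{}\@footnotetext}
\makeatother

\begin{document}
\title{Optimal bounds for extensions of functions of bounded variation on metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
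\maketitle

\begin{abstract}
In a complete metric space with a doubling measure and a Poincar\'e inequality, Lahti (2015, \cite{L}) extended functions of bounded variation from a bounded $A$-uniform domain to functions supported in its $T$-neighborhood, with no variation on the boundary. We determine the best constant in this theorem, up to a factor that depends only on the space. If the measure has growth exponent $Q>1$, there is a linear extension operator of norm at most $CA^{Q-1}(A+1/T)$, and the domain may be unbounded. For Newton--Sobolev functions with exponent $1\le p<\infty$ we obtain extensions with the bound $CA^{(Q-1)/p}(A+1/T)$. Both bounds are optimal in every Ahlfors $Q$-regular space with a $(1,1)$-Poincar\'e inequality, in particular in $\R^n$, $n\ge2$.
\end{abstract}

\blfootnote{2020 Mathematics Subject Classification. 30L99, 26B30, 46E35, 46E36.

{\it Keywords\,}: bounded variation, extension, optimal bound, Poincar\'e inequality, uniform domain.}

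\section{Introduction}

Jones \cite{J} proved that Sobolev functions extend from any uniform domain in $\R^n$ to the whole space. In metric spaces with a doubling measure and a Poincar\'e inequality, the corresponding result is due to Bj\"orn and Shanmugalingam \cite{BS}. Building on it, Lahti \cite[Theorem 3.1]{L} showed that a function of bounded variation, or $\BV$ function, $u$ on a bounded $A$-uniform domain $\Omega$ has an extension $Eu$ supported in the $T$-neighborhood of $\Omega$, with
\[
\|Eu\|_{\BV(X)}\le C(A,T)\|u\|_{\BV(\Omega)}\quad\text{and}\quad\|D(Eu)\|(\partial\Omega)=0.
\]

Much has since been learned about which domains admit such extensions. Garc\'ia-Bravo and Rajala \cite{GR} showed that the bounded ones in $\R^n$ are exactly the $W^{1,1}$-extension domains, and Caputo, Koivu and Rajala \cite{CKR} studied this equivalence in metric spaces. For recent planar results see \cite{GR2,KRZ}. Murugan \cite{Mu} constructed scale invariant extensions from possibly unbounded uniform domains in Dirichlet spaces. Explicit norm bounds are available for Lipschitz domains, see e.g.\ \cite{TSMO}. For uniform domains, however, the order of growth of the best constant does not seem to have been determined, even in the plane.

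In this paper we show that one can take
\[
C(A,T)=CA^{Q-1}(A+1/T),
\]
where $Q$ is the growth exponent of the measure and $C$ depends only on the space. The operator is linear, and $\Omega$ need not be bounded (Theorem \ref{thm:BV}). For $N^{1,p}$ the bound is $CA^{(Q-1)/p}(A+1/T)$ (Theorem \ref{thm:N}), but for $p>1$ we do not claim linearity. Neither bound can be improved in any Ahlfors $Q$-regular space, even by nonlinear extensions (Theorem \ref{thm:sharp}). For example, the best $W^{1,p}$-extension constant for the class of $A$-uniform domains in $\R^n$, $n\ge2$, of diameter greater than one is of order $A^{1+(n-1)/p}$.

The operators of \cite{J,BS,L} reflect an exterior ball of radius $r$ to an interior ball, whose radius may be about $r/A$. A uniform curve between two such balls is only known to stay at distance about $r/A^2$ from the boundary, so a direct estimate of these operators pays for uniformity twice. We do not reflect. We first encode uniformity in an inequality between averages on Whitney balls, which we regard as the leaves of a tree. The extension is then built from this inequality by a stopping time argument. For the lower bound we need two interlocking combs in a space without coordinates. We find them by means of the induced Menger theorem of \cite{GKL,HNST} and an idea of Rajala \cite{R} for constructing uniform domains.

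\section{Preliminaries}

Throughout, $(X,d)$ is a complete metric space and $\mu$ is a Borel regular measure that is positive and finite on balls. Balls are open, and $aB(x,r):=B(x,ar)$. We assume that there are $Q>1$ and $c_Q\ge1$ with
\begin{equation}\label{eq:Q}
\mu(B(x,R))\le c_Q(R/r)^Q\mu(B(x,r)),\qquad x\in X,\ 0<r\le R.
\end{equation}
Such constants exist exactly when $\mu$ is doubling. For $S\subset X$ and $s>0$ we write $S^s:=\{x:\dist(x,S)<s\}$.

Curves $\gamma$ are rectifiable and parametrized by arc length on $[0,\ell_\gamma]$. A Borel function $g\ge0$ is an upper gradient of $u$ if $|u(\gamma(0))-u(\gamma(\ell_\gamma))|\le\int_\gamma g\,ds$ for all curves. For locally Lipschitz $u$, the pointwise Lipschitz constant $\Lip u$ is an upper gradient. For $\Omega$ open and $1\le p<\infty$, the space $N^{1,p}(\Omega)$ consists of the functions in $L^p(\Omega)$ with an upper gradient in $L^p(\Omega)$. Its norm is $\|u\|_{L^p(\Omega)}+\|g_u\|_{L^p(\Omega)}$, where $g_u$ is the minimal $p$-weak upper gradient, see \cite{BB}. Following \cite{Mir}, we set
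\[
\|Du\|(\Omega):=\inf\liminf_{i\to\infty}\int_\Omega g_i\,d\mu,
\]
where the infimum is over locally Lipschitz $u_i\to u$ in $L^1_{\rm loc}(\Omega)$ and upper gradients $g_i$ of $u_i$. The space $\BV(\Omega)$ has the norm $\|u\|_{L^1(\Omega)}+\|Du\|(\Omega)$. The variation $\|Du\|$ of a $\BV$ function extends to a Radon measure, and on open sets it is lower semicontinuous under $L^1$ convergence.

We assume the $(1,1)$-Poincar\'e inequality: there are $c_P>0$ and $\lambda\ge1$ such that
\[
\int_B|u-u_B|\,d\mu\le c_Pr\int_{\lambda B}g\,d\mu
\]
for all balls $B$ of radius $r$, locally integrable $u$, and upper gradients $g$ of $u$. Here $u_B$ is the mean of $u$ over $B$. The letters $C,c$ denote positive constants that depend only on $Q,c_Q,c_P,\lambda,p$, and in Section \ref{sec:sharp} on the regularity constant. \emph{They never depend on $\Omega$, $A$ or $T$.}

We use the following standard facts. The space $X$ is proper, and any $x,y\in X$ are joined by a curve of length at most $Ld(x,y)$, where $1\le L\le C$ \cite[Theorem 4.32]{BB}. By approximation and by \cite[Theorem 4.21]{BB}, respectively,
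\begin{equation}\label{eq:PI}
\int_B|u-u_B|\,d\mu\le Cr\|Du\|(2\lambda B),\quad\ \int_B|u-u_B|^p\,d\mu\le Cr^p\int_{2\lambda B}g_u^p\,d\mu.
\end{equation}
If locally Lipschitz functions with a common upper gradient $G\in L^p(X)$ converge in $L^p(X)$ to $f$, then $f$ has a representative in $N^{1,p}(X)$ and
\begin{equation}\label{eq:closed}
g_f\le G\ \text{ a.e.},\qquad d\|Df\|\le G\,d\mu,
\end{equation}
by \cite[Proposition 2.3]{BB} and the definition of the variation.

Write $\delta(x):=\dist(x,X\setminus\Omega)$. As in \cite{L}, a domain $\Omega$ is \emph{$A$-uniform}, $A\ge1$, if all $x,y\in\Omega$ are joined by a curve $\gamma$ in $\Omega$ with
\[
\ell_\gamma\le Ad(x,y)\quad\text{and}\quad\min\{\tau,\ell_\gamma-\tau\}\le A\,\delta(\gamma(\tau))\ \text{ for all }\tau.
\]
We call $\gamma$ a uniform curve. Each small ball centered on $\partial\Omega$ then contains a ball of comparable radius lying in $\Omega$. Hence $\mu(\partial\Omega)=0$ by Lebesgue's density theorem.

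\section{The extension result}

\begin{theorem}\label{thm:BV}
Let $\Omega\subset X$ be an $A$-uniform domain, bounded or not, and let $0<T<\diam(\Omega)$. There is a linear operator $E:\BV(\Omega)\to\BV(X)$ such that $Eu|_\Omega=u$, $\supp(Eu)\subset\Omega^T$, $\|D(Eu)\|(\partial\Omega)=0$, and
\[
\|Eu\|_{\BV(X)}\le CA^{Q-1}(A+1/T)\|u\|_{\BV(\Omega)}.
\]
If $\Omega$ is bounded, there is also a linear operator $F:\BV(\Omega)\to\BV(X)+\R$ such that $Fu|_\Omega=u$, $\|D(Fu)\|(\partial\Omega)=0$, and
\[
\|D(Fu)\|(X)\le CA^Q\|Du\|(\Omega).
\]
\end{theorem}

\begin{theorem}\label{thm:N}
Let $\Omega$ and $T$ be as above and let $1\le p<\infty$. Every $u\in N^{1,p}(\Omega)$ has an extension $Eu\in N^{1,p}(X)$ with $\supp(Eu)\subset\Omega^T$ and
\[
\|Eu\|_{N^{1,p}(X)}\le CA^{(Q-1)/p}(A+1/T)\|u\|_{N^{1,p}(\Omega)}.
\]
For $p=1$ it is given by the linear operator of Theorem \ref{thm:BV}.
\end{theorem}

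We prove the two theorems together, and may assume $\Omega\ne X$. Put
\[
t:=T/10,\quad r_k:=8^{-k}t,\quad K:=100\lambda L,\quad \varrho(x):=\min\{t,\delta(x)/K\}.
\]
The function $\varrho$ is $1/K$-Lipschitz. Since $\Omega$ is connected and $\diam(\Omega)>10t$, each point of $\Omega$ is at distance exactly $4t$ from some other point of $\Omega$.

We use the tree that underlies Christ's dyadic cubes \cite{Ch}. For $k\ge0$ let $X_k$ be a maximal $r_k$-separated subset of $\Omega$. A \emph{vertex} of level $k$ is a pair $P=(x_P,k)$ with $x_P\in X_k$, and we set $r_P:=r_k$ and $B_P:=B(x_P,r_P)$. Vertices of level $0$ are \emph{roots}. For $k\ge1$, the parent of $P$ is given by a point of $X_{k-1}$ nearest to $x_P$. We write $P\preceq R$ if $R$ is $P$ or an ancestor of $P$, and $P\prec R$ if moreover $P\ne R$.

Call $P$ \emph{inner} if $\varrho(x_P)\ge r_P$. Let $\cT$ be the set of vertices $P$ for which no $R\succ P$ is inner. Let $\cW$ be the set of inner vertices in $\cT$, which we call \emph{leaves}. For $W\in\cW$ put $B_W^*:=(K/2)B_W$. For a curve $\gamma$ in $\Omega$, let $\cW_\gamma$ be the set of leaves $W$ such that $2B_W$ meets $\gamma$.

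\begin{lemma}\label{lem:tree}
The following hold.
\begin{enumerate}
\item[(i)] If $P\preceq R$, then $d(x_P,x_R)<\frac87r_R$. If $r_P\le r_R$ and $d(x_P,x_R)\le r_R/4$, then $P\preceq R$.
\item[(ii)] For $P\in\cT$ we have $\varrho(x_P)\le9r_P$. For $W\in\cW$ we have $r_W/2\le\varrho\le10r_W$ on $B_W^*$. The balls $B_W^*$ lie in $\Omega$ and have overlap at most $C$, and the balls $2B_W$ cover $\Omega$.
\item[(iii)] If $8^m\ge16AK$, every $P\in\cT$ has a leaf $W\preceq P$ at most $m$ levels below it.
\item[(iv)] For a curve $\gamma$ in $\Omega$,
\[
\diam(\gamma)/4\le\sum_{W\in\cW_\gamma}r_W\le C\big(\ell_\gamma+\varrho(\gamma(0))\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first claim follows by summing a geometric series. The second is clear if $r_P=r_R$. Otherwise take $P'\succeq P$ with $r_{P'}=r_R/8$. Then $d(x_{P'},x_R)<r_R/7+r_R/4<r_R/2$, so $R$ is the parent of $P'$.

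(ii) A vertex of $\cT$ is a root or has a parent that is not inner, so $\varrho(x_P)\le8r_P+8r_P/K$. This gives the bounds for $\varrho$, and with doubling they give the bound for the overlap. Given $x\in\Omega$, a vertex $P$ of large level with $x\in B_P$ is inner. The inner vertex $W\succeq P$ of smallest level is a leaf, and $x\in2B_W$ by (i).

(iii) Take a uniform curve $\gamma$ from $x_P$ to a point at distance $4t$, and let $z:=\gamma(r_P/8)$. Then $\varrho(z)\ge r_P/(8AK)$. Thus a vertex $P'$ with $r_{P'}=8^{-m}r_P$ and $z\in B_{P'}$ is inner, and $P'\preceq P$ by (i). The path from $P$ to $P'$ contains a leaf.

(iv) Any two points of $\gamma$ are linked by a chain of distinct balls $2B_W$, $W\in\cW_\gamma$, in which consecutive balls intersect. This gives the lower bound. For $W\in\cW_\gamma$, the ball $3B_W$ contains $\gamma(0)$ or a part of $\gamma$ of length $r_W$. The upper bound now follows from (ii).
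\end{proof}

If $u\in\BV(\Omega)$, we take $p=1$ and $\nu:=\|Du\|$. If $u\in N^{1,p}(\Omega)$, we take $d\nu:=g_u^p\,d\mu$. For $W\in\cW$ let $u_W:=u_{B_W}$. Given numbers $b_P\ge0$, $P\in\cT$, we write
\[
M:=\sum_{P\in\cT}\mu(B_P)b_P^p,\qquad V(W,s):=\sum_{P\succeq W,\ r_P\le s}r_Pb_P,
\]
and consider the following two conditions, for all leaves $W,W'$ and all $k\ge0$:
\begin{gather}
\begin{gathered}
|u_W-u_{W'}|\le V(W,r_k)+V(W',r_k)\\
\text{whenever }r_W,r_{W'}\le r_k\text{ and }d(x_W,x_{W'})\le20r_k,
\end{gathered}\label{eq:a}\\[4pt]
|u_W|\le V(W,t).\label{eq:b}
\end{gather}
The first resembles the Haj\l asz type inequalities with scale dependent gradients in \cite{KYZ}. All the dependence on $A$ in our bounds comes from the next lemma.

\begin{lemma}\label{lem:key}
There are numbers $b_P$ satisfying \eqref{eq:a} and \eqref{eq:b} with
\[
M\le CA^{Q-1}\big(A^p\nu(\Omega)+t^{-p}\|u\|_{L^p(\Omega)}^p\big).
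\]
If only \eqref{eq:a} is required, the last term can be omitted.
\end{lemma}

\begin{proof}
For $U\in\cW$ let $a_U:=(\nu(B_U^*)/\mu(B_U))^{1/p}$. By bounded overlap,
\[
\sum_{U}\mu(B_U)a_U^p\le C\nu(\Omega),\qquad\sum_U\mu(B_U)|u_U|^p\le C\|u\|_{L^p(\Omega)}^p.
\]
If $2B_U$ meets $2B_{U'}$ and $r_{U'}\le r_U$, then $r_U\le20r_{U'}$ and $B_{U'}\subset5B_U$. So \eqref{eq:PI} gives $|u_U-u_{U'}|\le Cr_Ua_U$. Using a chain without repetitions, we get
\begin{equation}\label{eq:chain}
|u_W-u_{W'}|\le C\sum_{U\in\cW_\gamma}r_Ua_U\qquad\text{for all }W,W'\in\cW_\gamma.
\end{equation}

For $P\in\cT$ and $s=8^jr_P$, $j\ge0$, define
\begin{gather*}
\cW(P,s):=\Big\{U\in\cW:\ d(x_U,x_P)\le50s,\ \frac{s}{80AK}\le r_U\le20s\Big\},\\
\alpha_j(P):=\Big(\frac1s\sum_{U\in\cW(P,s)}r_Ua_U^p\Big)^{1/p}.
\end{gather*}
Fix $j$, $s$ and $U$. The vertices $P$ with $8^jr_P=s$ and $U\in\cW(P,s)$ belong to a single level. Hence the sum of their measures $\mu(B_P)$ is at most $C\mu(B(x_U,51s))\le C(s/r_U)^Q\mu(B_U)$. Summing over $s\in8^{\mathbb Z}t$ and using $Q>1$, we obtain for every $j$
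\begin{equation}\label{eq:alpha}
\begin{split}
\sum_{P\in\cT}\mu(B_P)\alpha_j(P)^p&\le C\sum_U\mu(B_U)a_U^p\sum_{s\le80AKr_U}(s/r_U)^{Q-1}\\
&\le CA^{Q-1}\nu(\Omega).
\end{split}
\end{equation}
Define $\alpha'(P)$ as $\alpha_0(P)$, with $|u_U|$ in place of $a_U$. It satisfies \eqref{eq:alpha} with $\|u\|^p_{L^p(\Omega)}$ in place of $\nu(\Omega)$. For a large constant $C_0$, put
\[
b_P':=C_0\sum_{1\le8^j\le80A}8^j\alpha_j(P).
\]
Let $b_P:=b_P'+C_0(A\alpha_0(P)+\alpha'(P)/t)$ if $P$ is a root, and $b_P:=b_P'$ otherwise. By \eqref{eq:alpha} and Minkowski's inequality, $(b_P)$ and $(b_P')$ obey the two asserted bounds.

We show that $(b_P')$, and hence $(b_P)$, satisfies \eqref{eq:a}. Let $\gamma$ be a uniform curve from $x_W$ to $x_{W'}$, so that $\ell_\gamma\le20Ar_k$. Divide its first half into pieces $\gamma_s$, $s=8^ir_W$, by intersecting $[0,\ell_\gamma/2]$ with $[0,s]$ for $i=0$ and with $[s/8,s]$ for $i\ge1$. Only values $s\le80Ar_k$ occur, and for these $s/(8AK)\le t$. On $\gamma_s$ we therefore have
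\[
d(\cdot,x_W)\le s\qquad\text{and}\qquad s/(8AK)\le\varrho\le10s.
\]
Let $P\succeq W$ have $r_P=\min\{s,r_k\}$, and write $s=8^jr_P$. Then $8^j\le80A$. By Lemma \ref{lem:tree}, $\cW_{\gamma_s}\subset\cW(P,s)$ and $\sum_{U\in\cW_{\gamma_s}}r_U\le Cs$. H\"older's inequality gives
\begin{equation}\label{eq:piece}
\sum_{U\in\cW_{\gamma_s}}r_Ua_U\le Cs\,\alpha_j(P)=Cr_P8^j\alpha_j(P).
\end{equation}
Different $s$ give different pairs $(P,j)$. Sum over $s$, treat the second half of $\gamma$ symmetrically, and apply \eqref{eq:chain}. This proves \eqref{eq:a}.

For \eqref{eq:b}, let $R\succeq W$ be a root, and let $\gamma$ be a uniform curve from $x_W$ to a point at distance $4t$. Let $\tau_0$ be the first time at which $d(x_W,\gamma(\tau_0))=2t$, and put $\gamma':=\gamma|_{[t,\tau_0]}$. Since $\ell_\gamma-\tau_0\ge2t$, we have $t/(AK)\le\varrho\le t$ on $\gamma'$. Also $\diam(\gamma')\ge t$ and $\ell_{\gamma'}\le4At$. Thus
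\[
\cW_{\gamma'}\subset\cW(R,t)\qquad\text{and}\qquad t/4\le\sum_{U\in\cW_{\gamma'}}r_U\le CAt.
\]
By the lower bound, some $W'\in\cW_{\gamma'}$ has $|u_{W'}|\le4\alpha'(R)$. By the upper bound and H\"older's inequality, $\sum_{U\in\cW_{\gamma'}}r_Ua_U\le CAt\,\alpha_0(R)$. The pieces $\gamma_s$ of $\gamma|_{[0,t]}$ satisfy \eqref{eq:piece} with $j=0$. Now \eqref{eq:chain}, applied to $\gamma|_{[0,\tau_0]}$, yields
\[
|u_W|\le4\alpha'(R)+CAt\,\alpha_0(R)+C\sum_{P\succeq W}r_P\alpha_0(P)\le V(W,t).\qedhere
\]
\end{proof}

Next we construct a function on $X$ that approximately takes the values $u_W$.

\begin{proposition}\label{prop:f}
Suppose that $(b_P)$ satisfies \eqref{eq:a} and \eqref{eq:b} with $M<\infty$. Then there are $f\in N^{1,p}(X)$ and $G\in L^p(X)$ satisfying \eqref{eq:closed}, such that $\supp f\subset\Omega^T$, $\|G\|_{L^p(X)}^p\le CM$, and almost everywhere
\begin{equation}\label{eq:f}
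|f|\le CtG\ \text{ in }X,\qquad|f-u_W|\le Cr_WG\ \text{ in }3B_W,\quad W\in\cW.
\end{equation}
For $p=1$, the function $f$ is independent of $(b_P)$ and depends linearly on $u$.
\end{proposition}

For $p=1$ we average $u$ by a random descent to the leaves. Such descents are used for vertex sparsification of trees by Goranci and R\"acke \cite{GoR}; see also Fefferman and Klartag \cite{FK} for linear extension on trees.

\begin{proof}[Proof for $p=1$]
Put $H(P):=\mu(B_P)/r_P$. By doubling, a vertex has at most $C$ children, and $H$ takes comparable values at a vertex and its children.

\emph{Step 1: stopping vertices.} There are a set $\cS$ with $\cW\subset\cS\subset\cT$ and a function $\kappa\ge0$ on $\cT$ such that
\begin{equation}\label{eq:kappa}
\begin{aligned}
&\kappa(P)=H(P)&&\text{for }P\in\cS,\\
&\Sigma(P)\ge2H(P)&&\text{for }P\in\cS\setminus\cW,\\
&\kappa(P)=\Sigma(P)\le2H(P)&&\text{for }P\in\cT\setminus\cS.
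\end{aligned}
\end{equation}
Here $\Sigma(P)$ is the sum of $\kappa$ over the children of $P$ in $\cT$. To see this, cut the tree at level $n$ and treat the vertices of that level as leaves. Then define $\cS$ and $\kappa$ recursively towards the roots, putting a non-leaf $P$ in $\cS$ exactly when $\Sigma(P)\ge2H(P)$. Since $\cT$ is countable and $\kappa\le2H$, both $\kappa$ and $\chi_\cS$ converge pointwise along a subsequence as $n\to\infty$. The conditions \eqref{eq:kappa} pass to the limit.

We have $\Sigma(P)\le CH(P)$, and $\kappa(P)\ge\min\{H(P),\kappa(P')\}$ for each child $P'$ of $P$. By Lemma \ref{lem:tree}(iii), $\inf_\cT\kappa/H>0$. Consider the random walk that moves from $P\notin\cW$ to its child $P'$ with probability $\kappa(P')/\Sigma(P)$, and stops at leaves. These probabilities are bounded away from zero. So by Lemma \ref{lem:tree}(iii) the walk stops almost surely. (The lower bounds just used depend on $A$, but they serve only for this conclusion.)

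Let $\pi_P(R)$ be the probability that the walk started at $P$ visits $R\preceq P$. Then
\[
\kappa(P)\pi_P(R)=\kappa(R)\prod_{R\prec R'\preceq P}\frac{\kappa(R')}{\Sigma(R')}.
\]
Each factor equals $1$ if $R'\notin\cS$ and is at most $1/2$ if $R'\in\cS$. Hence
\begin{equation}\label{eq:down}
\sum_{P\in\cS,\ P\succeq R}H(P)\pi_P(R)\le2\kappa(R)\le4H(R).
\end{equation}
For $P\in\cS$, let $\Gamma(P)$ be the set of all $R\succeq P$ such that no vertex strictly between $P$ and $R$ belongs to $\cS$. Since $\kappa=\Sigma$ outside $\cS$, we have for every $R\in\cT$
\begin{equation}\label{eq:up}
\sum_{P\in\cS:\ R\in\Gamma(P)}H(P)\le H(R)+\Sigma(R)\le CH(R).
\end{equation}

\emph{Step 2: averages.} For $P\in\cS$ define, with $W$ running over the leaves $W\preceq P$,
\[
u_P:=\sum_W\pi_P(W)u_W,\qquad e_P:=\sum_W\pi_P(W)V(W,r_P)=\sum_{R\preceq P}\pi_P(R)r_Rb_R.
\]
By \eqref{eq:down}, $\sum_{P\in\cS}H(P)e_P\le4M$. In particular, the series for $u_P$ converges absolutely, by \eqref{eq:b}. For $R\in\cT$ let $\mathcal N(R)$ be the set of $P'\in\cS$ with $r_{P'}=r_R$ and $d(x_{P'},x_R)\le9r_R$. Put
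\[
\beta_R:=r_Rb_R+\sum_{P'\in\mathcal N(R)}e_{P'},\qquad\omega_P:=2\sum_{R\in\Gamma(P)}\beta_R.
\]
By \eqref{eq:up} and doubling,
\begin{equation}\label{eq:omega}
\sum_{P\in\cS}H(P)\omega_P\le C\sum_{R\in\cT}H(R)\beta_R\le CM.
\end{equation}
Let $R\in\Gamma(P)$ and $P'\in\mathcal N(R)$. Then \eqref{eq:a} applies, with $r_k=r_R$, to all leaves $W\preceq P$ and $W'\preceq P'$. Averaging over $W$ and $W'$ gives
\begin{equation}\label{eq:near}
|u_P-u_{P'}|\le e_P+\sum_{R'\in\Gamma(P)}r_{R'}b_{R'}+e_{P'}\le\omega_P.
\end{equation}
If no $R\succ P$ belongs to $\cS$, averaging \eqref{eq:b} also gives $|u_P|\le\omega_P$.

\emph{Step 3: the function $f$.} Let $\cS_k$ be the set of vertices of level $k$ in $\cS$. For $P\in\cS_k$ put
\[
\eta_P:=\min\{1,(4-d(\cdot,x_P)/r_k)_+\},\qquad\phi_P:=\frac{\eta_P}{\max\{1,\sum_{P'\in\cS_k}\eta_{P'}\}}.
\]
The function $\phi_P$ is $C/r_k$-Lipschitz and vanishes outside $4B_P$. The sum $\Phi_k:=\sum_{P\in\cS_k}\phi_P$ is at most $1$, and equals $1$ on $3B_P$ for $P\in\cS_k$. Define locally Lipschitz functions by
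\[
f_{-1}:=0,\qquad f_k:=(1-\Phi_k)f_{k-1}+\sum_{P\in\cS_k}\phi_Pu_P.
\]
We claim that
\begin{equation}\label{eq:claim}
|f_{k-1}-u_P|\le\omega_P\quad\text{and}\quad|f_k-u_P|\le\omega_P\qquad\text{on }5B_P,\ P\in\cS_k.
\end{equation}
Let $x\in5B_P$. Then $x\in3B_R$ for all $R\succ P$. Suppose that some such $R$ belongs to $\cS$, and let $j$ be the level of the one nearest to $P$. Then $\Phi_j(x)=1$. So $f_{k-1}(x)$ and $f_k(x)$ are convex combinations of numbers $u_{P'}$, where $P'\in\cS_j\cup\dots\cup\cS_k$ and $x\in4B_{P'}$. Each such $P'$ lies in $\mathcal N(R)$ for some $R\in\Gamma(P)$, and \eqref{eq:near} gives the claim. If no $R\succ P$ belongs to $\cS$, the same holds with $j=0$, except that the number $0$ may also enter the convex combinations. In this case $|u_P|\le\omega_P$, so \eqref{eq:claim} holds again.

Let $G:=C_1\sum_{P\in\cS}r_P^{-1}\omega_P\chi_{5B_P}$ for a large constant $C_1$. By \eqref{eq:omega}, $\|G\|_{L^1(X)}\le CM$. We have the identity
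\begin{align*}
f_k(y)-f_k(x)={}&(1-\Phi_k(y))(f_{k-1}(y)-f_{k-1}(x))\\
&+\sum_{P\in\cS_k}(\phi_P(y)-\phi_P(x))(u_P-f_{k-1}(x)).
\end{align*}
Together with \eqref{eq:claim} it gives $\Lip f_k\le\Lip f_{k-1}+C\sum_{P\in\cS_k}r_P^{-1}\omega_P\chi_{5B_P}$. Thus $\Lip f_k\le G$ for all $k$. By \eqref{eq:claim} we also have $\sum_{j\ge k}|f_j-f_{j-1}|\le r_kG$. Hence $f_k$ converges in $L^1(X)$ to a function $f$ that satisfies \eqref{eq:closed} and $|f|\le tG$, and vanishes outside $\Omega^{4t}$. If $W$ is a leaf of level $k$, then $|f-u_W|\le|f-f_k|+\omega_W\le2r_WG$ a.e.\ in $3B_W$. Finally, $\cS$, $\pi_P$ and $\phi_P$ depend neither on $u$ nor on $(b_P)$.
\end{proof}

\begin{proof}[Proof for $p>1$]
We use McShane's formula \cite{McS} for a weighted length metric. Let $G:=20\sup_{P\in\cT}b_P\chi_{11KB_P}$, so that $\|G\|_{L^p(X)}^p\le CM$. For a finite nonempty set $\cF\subset\cW$ put
\[
G_\cF:=10\max\{b_P\chi_{2B_P}:\ P\succeq W\text{ for some }W\in\cF\}.
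\]
Let $d_\cF(x,y)$ be the infimum of $\int_\gamma G_\cF\,ds$ over the curves in $X$ from $x$ to $y$. The functions $d_\cF(x,\cdot)$ are Lipschitz and have the upper gradient $G_\cF\le G/2$.

Let $W\in\cF$, and let $\gamma$ run from $x_W$ to a point at distance at least $s$. For each $P\succeq W$ with $r_P\le8s$, it crosses the annulus $\{r_P/64<d(\cdot,x_W)<r_P/8\}$. These annuli are disjoint, and each lies in $2B_P\cap B(x_W,s)$. Therefore
\begin{equation}\label{eq:annuli}
\int_\gamma G_\cF\chi_{B(x_W,s)}\ge V(W,8s).
\end{equation}
Let $W,W'\in\cF$ be distinct, and $d:=d(x_W,x_{W'})$. By Lemma \ref{lem:tree}(i), $4d>\max\{r_W,r_{W'}\}$. If $4d\ge t$ we use \eqref{eq:b}, and otherwise \eqref{eq:a} with the largest $r_k\le4d$. Combining this with \eqref{eq:annuli} for $s=d/2$, we get
\[
|u_W-u_{W'}|\le V(W,4d)+V(W',4d)\le d_\cF(x_W,x_{W'}).
\]
Define
\[
f^\pm:=\max_{W\in\cF}\big(\pm u_W-d_\cF(x_W,\cdot)\big)_+,\qquad f_\cF:=f^+-f^-.
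\]
Then $f_\cF(x_W)=u_W$ for $W\in\cF$, and $2G_\cF$ is an upper gradient of $f_\cF$. By \eqref{eq:b} and \eqref{eq:annuli},
\[
f^\pm(x)\le\max_{W\in\cF}\sum_{P\succeq W,\ r_P>8d(x,x_W)}r_Pb_P\le tG(x)\chi_{\Omega^t}(x).
\]

Let $W\in\cF$ and $x\in3B_W$. If $P\in\cT$ and $2B_P$ meets $B_W^*$, then $r_W\le20r_P$ by Lemma \ref{lem:tree}(ii), and so $x\in11KB_P$. Thus $2G_\cF\le G(x)$ throughout $B_W^*$. Joining $x_W$ to $x$ by a curve of length at most $3Lr_W$, we get $|f_\cF(x)-u_W|\le3Lr_WG(x)$.

Finally let finite sets $\cF_n$ increase to $\cW$. The sequence $f_{\cF_n}$ is bounded in $L^p(X)$. By reflexivity and Mazur's lemma, suitable convex combinations of its tails converge in $L^p(X)$. Their limit $f$ has all the required properties.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:BV} and \ref{thm:N}]
Let $(b_P)$, $f$ and $G$ be as in Proposition \ref{prop:f}. Set $Eu:=u$ in $\Omega$ and $Eu:=f$ in $X\setminus\Omega$. Then $\supp(Eu)\subset\Omega^T$, the map $E$ is linear for $p=1$, and
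\begin{equation}\label{eq:Lp}
\|Eu\|_{L^p(X)}\le\|u\|_{L^p(\Omega)}+CtM^{1/p}.
\end{equation}
By Lemma \ref{lem:tree}(ii) there is a partition of unity $\{\psi_W\}_{W\in\cW}$ on $\Omega$, where $\psi_W$ is $C/r_W$-Lipschitz and compactly supported in $3B_W$. With $w_W:=\psi_W(u-f)$ we have $Eu=f+\sum_Ww_W$, pointwise and in $L^p(X)$. Let $I_W:=\nu(B_W^*)+\int_{3B_W}G^p\,d\mu$. By \eqref{eq:PI}, \eqref{eq:f} and bounded overlap,
\[
\int_{3B_W}|u-f|^p\,d\mu\le Cr_W^pI_W,\qquad\sum_WI_W\le C(\nu(\Omega)+M).
\]

In the $\BV$ case, the Leibniz rule gives $\|Dw_W\|(X)\le CI_W$. By lower semicontinuity,
\[
\|D(Eu)\|(O)\le\int_OG\,d\mu+\sum_W\|Dw_W\|(O)
\]
for open sets $O$, and then by outer regularity for Borel sets. The right-hand side vanishes for $O=\partial\Omega$, since $\mu(\partial\Omega)=0$ and each $w_W$ is compactly supported in $\Omega$. For $O=X$ we get
\begin{equation}\label{eq:var}
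\|D(Eu)\|(X)\le C(\nu(\Omega)+M).
\end{equation}
In the Newtonian case, the Leibniz rule gives $\int_Xg_{w_W}^p\,d\mu\le CI_W$. By bounded overlap the series converges in $N^{1,p}(X)$, and $\int_Xg_{Eu}^p\,d\mu\le C(\nu(\Omega)+M)$.

For the norm estimates we may replace $T$ by $\min\{T,1\}$, which changes $A+1/T$ by a factor of at most $2$. They then follow from the above bounds, \eqref{eq:Lp} and Lemma \ref{lem:key}.

It remains to construct $F$. Let $\Omega$ be bounded, and construct $E$ with $T=\diam(\Omega)/2$. Choose $(b_P)$ satisfying \eqref{eq:a} with $M\le CA^Q\|Du\|(\Omega)$. Now \eqref{eq:a} with $k=0$ applies to all pairs of leaves. So the number $a:=\inf_W(u_W+V(W,t))$ satisfies $|u_W-a|\le V(W,t)$ for every $W$. Thus \eqref{eq:a} and \eqref{eq:b} hold for $u-a$, and \eqref{eq:var} gives
\[
\|D(E(u-a))\|(X)\le CA^Q\|Du\|(\Omega).
\]
By the Hahn--Banach theorem there is a linear functional $\Lambda$ on $\BV(X)$ with $|\Lambda(v)|\le\|Dv\|(X)$ and $\Lambda(E1)=\|D(E1)\|(X)$. Let $l(u):=\Lambda(Eu)/\Lambda(E1)$, or $l(u):=0$ if the denominator vanishes. Put $Fu:=l(u)+E(u-l(u))$. Since $|a-l(u)|\,\|D(E1)\|(X)\le|\Lambda(E(u-a))|$, we get $\|D(Fu)\|(X)\le2\|D(E(u-a))\|(X)$.
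\end{proof}

\section{Optimality of the bounds}\label{sec:sharp}

In this section we assume in addition that $X$ is \emph{Ahlfors $Q$-regular}. This means that $\mu(B(x,r))$ is comparable to $r^Q$ for all $x\in X$ and $0<r<\diam(X)$.

\begin{theorem}\label{thm:sharp}
Let $1\le p<\infty$, $A\ge C$ and $0<T<c\diam(X)$. There are a bounded $A$-uniform domain $\Omega$ with $\diam(\Omega)>T$ and a nonzero $u\in N^{1,p}(\Omega)$ such that every extension $f\in N^{1,p}(X)$ of $u$ with $\supp f\subset\Omega^T$ satisfies
\[
\|f\|_{N^{1,p}(X)}\ge cA^{(Q-1)/p}(A+1/T)\|u\|_{N^{1,p}(\Omega)}.
\]
For $p=1$ the same holds with $\BV$ in place of $N^{1,1}$. If $AT\ge1$, the condition on the support is not needed. The factor $A^Q$ in the second part of Theorem \ref{thm:BV} is optimal as well.
\end{theorem}

The length metric of $X$ is geodesic and lies between $d$ and $Ld$. Passing to it preserves our assumptions, the lengths of curves, and the norms. So in the lemmas and propositions below \emph{we assume that $X$ is geodesic}.

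We first need a way to thicken a set into a uniform domain. The method, which is to add balls at successive scales while avoiding narrow gaps, is that of Rajala \cite{R}. We give a proof because we need a variable thickness and linear control of the constant.

\begin{lemma}\label{lem:gap}
Let $r:X\to(0,\infty)$ be $1/100$-Lipschitz with $\inf r>0$. There are balls $B_i=B(x_i,s_i)$ with $2r(x_i)\le s_i\le3r(x_i)$ such that the balls $B(x_i,r(x_i))$ cover $X$, the balls $B(x_i,r(x_i)/3)$ are disjoint, and
\[
B_i\cap B_j=\emptyset\quad\Longrightarrow\quad\dist(B_i,B_j)\ge\sigma r(x_i).
\]
Here $\sigma\in(0,1)$ depends only on $Q$ and $c_Q$.
\end{lemma}

\begin{proof}
A maximal disjoint family of balls $B(x_i,r(x_i)/3)$ has the covering property. Call $i\neq j$ neighbors if $d(x_i,x_j)\le4(r(x_i)+r(x_j))$. For neighbors $r(x_i)\le2r(x_j)$, and by doubling each index has at most $n\le C$ neighbors. Choose the radii $s_i$ one at a time so that
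\[
|d(x_i,x_j)-s_i-s_j|\ge r(x_i)/(4n)
\]
for all neighbors $j<i$. This excludes at most half of the interval $[2r(x_i),3r(x_i)]$. As $X$ is geodesic, disjoint balls satisfy $d(x_i,x_j)\ge s_i+s_j$. Hence $\sigma:=1/(8n)$ works for neighbors, and it clearly works for other pairs.
\end{proof}

For $S\subset X$ and a positive function $h$, write $S[h]:=\bigcup_{x\in S}B(x,h(x))$.

\begin{lemma}\label{lem:thick}
Let $h$ be $1$-Lipschitz on $X$ with $\inf h>0$, and let $N\ge1$. Suppose that any two points $x,y$ of a nonempty set $S$ are joined by a curve $\gamma$ in $S$ with
\begin{equation}\label{eq:skeleton}
\ell_\gamma\le N(d(x,y)+h(x)),\qquad\min\{\tau,\ell_\gamma-\tau\}\le Nh(\gamma(\tau))\ \text{ for all }\tau.
\end{equation}
Then there is a $CN$-uniform domain $\Omega$ with $S\subset\Omega\subset S[h]$.
\end{lemma}

\begin{proof}
Let $\theta:=\sigma/1000$ and $h_k:=\theta^kh$. Put $O_0:=S$. For $k\ge1$, apply Lemma \ref{lem:gap} with $r=h_k$, and let $O_k$ be the union of the balls $B_i$ that meet $O_{k-1}$. Let $\Omega:=\bigcup_kO_k$. Using geodesics through the centers of the balls, we see that for $k\ge1$:
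\begin{enumerate}
\item[(1)] if $z\in O_{k-1}$, then $B(z,h_k(z)/2)\subset O_k$;
\item[(2)] each $z\in O_k$ is joined in $O_k$ to $O_{k-1}$ by a curve of length at most $7h_k(z)$;
\item[(3)] points $z,z'\in O_k$ with $d(z,z')\le\sigma h_k(z)/2$ lie in intersecting balls of $O_k$, and so are joined in $O_k$ by a curve of length at most $14h_k(z)$.
\end{enumerate}
By (1), $\Omega$ is open. Let $x\in\Omega$ and $k\ge0$. Iterating (2), we get a curve from $x$ to a point $x^k\in O_k$. By induction, $h$ stays between $0.9h(x)$ and $1.1h(x)$ on it, and its length is at most $8h_{k+1}(x)$. On the piece constructed in $O_j$, the length traveled from $x$ is at most $8h_j(x)$, whereas $\delta\ge\theta h_j(x)/3$ by (1). So along this curve the length traveled is at most $C\delta$. Taking $k=0$, we also see that $\Omega\subset S[h]$.

Let $x,y\in\Omega$ and $d:=d(x,y)>0$. If $d\le h_2(x)$, choose $k\ge1$ with $h_{k+2}(x)<d\le h_{k+1}(x)$. Then $d(x^k,y^k)\le18h_{k+1}(x)$, so (3) joins $x^k$ to $y^k$. On this middle curve $\delta\ge ch_k(x)$, and the whole curve from $x$ to $y$ has length at most $Ch_k(x)\le Cd$. It is therefore $C$-uniform.

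If $d>h_2(x)$, then $h(x),h(y)\le Cd$. Join $x^0$ to $y^0$ by a curve $\gamma$ as in \eqref{eq:skeleton}. The whole curve has length at most $CNd$. Let $z=\gamma(\tau)$, where by symmetry $\tau\le\ell_\gamma/2$. The length from $x$ to $z$ is at most $h(x^0)+\tau\le h(z)+2\tau\le3Nh(z)$, and $h(z)\le C\delta(z)$ by (1).
\end{proof}

We also need the following theorem of Hendrey, Norin, Steiner and Turcotte \cite[Theorem 1.5]{HNST}; see also Gartland, Korhonen and Lokshtanov \cite{GKL}.

\begin{theorem}\label{thm:Menger}
Let $Y,Y'$ be sets of vertices in a finite graph of maximum degree at most $\Delta\ge1$, and let $n$ be a positive integer. Either there are $n$ disjoint paths from $Y$ to $Y'$ with no edge joining two different paths, or some set of fewer than $2^{2\Delta^2}n$ vertices meets every path from $Y$ to $Y'$.
\end{theorem}

The first example consists of two interlocking combs joined by a single bridge.

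\begin{proposition}\label{prop:comb}
Let $N\ge C$ and $0<8R\le R_0<\diam(X)$. There are a bounded $CN$-uniform domain $\Omega$ with $\diam(\Omega)\ge R_0$ and a locally Lipschitz $u$ on $\Omega$ with
\[
\int_\Omega|u|^p\,d\mu\le CR^Q,\qquad\int_\Omega(\Lip u)^p\,d\mu\le CN^{1-Q}R^{Q-p},
\]
such that every extension $f$ of $u$ in $\BV(X)+\R$, respectively in $N^{1,p}(X)$, satisfies
\[
\|Df\|(X)\ge cNR^{Q-1},\qquad\text{respectively}\quad\int_Xg_f^p\,d\mu\ge cN^pR^{Q-p}.
\]
\end{proposition}

\begin{proof}
Let $\xi$ be a geodesic of length $R_0$, and put $o:=\xi(0)$, $\eps:=R/N$, and
\[
F_1:=B(o,R),\qquad F_0:=B(\xi(6R),R)\cup\xi([6R,R_0]).
\]
Apply Lemma \ref{lem:gap} with $r\equiv\eps$. Consider the finite graph whose vertices are the balls $B_i$ that meet $B(o,20\lambda R)\cup F_0$, two balls being adjacent if they intersect. Its degree is at most $C$. For $j=0,1$, let $Y_j$ be the set of balls that meet $F_j$, and let $Y_j'$ consist of these and the vertices adjacent to them. For $N\ge100$, the balls of $Y_1'$ lie in $B(o,3R/2)$ and those of $Y_0'$ lie outside $B(o,9R/2)$.

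\emph{Step 1: many separated paths.} Let $\mathcal Z$ be a set of vertices meeting every path from $Y_1'$ to $Y_0'$, and let $Z$ be the union of its balls. Take a $C/\eps$-Lipschitz partition of unity $\{\psi_i\}$ on $X$ with $\supp\psi_i\subset B_i$. Let $v$ be the sum of the $\psi_i$ over the vertices that can be reached from $Y_1$ by a path avoiding $\mathcal Z$. The balls containing a point of $B(o,20\lambda R)\setminus Z$ are pairwise adjacent and not in $\mathcal Z$, so $v$ is constant near that point. Also $v=j$ on $F_j\setminus Z$. Hence either $\mu(Z)\ge cR^Q$, or the Poincar\'e inequality on $B(o,7R)$ gives $cR^Q\le R\mu(Z)/\eps$. In both cases $\#\mathcal Z\ge cN^{Q-1}$.

By Theorem \ref{thm:Menger}, there are at least $cN^{Q-1}$ disjoint, pairwise nonadjacent paths from $Y_1'$ to $Y_0'$. We shorten them so that only the first vertex is in $Y_1'$ and only the last is in $Y_0'$. Their balls then lie in $B(o,21\lambda R)$, which contains at most $CN^Q$ of the balls $B_i$. After discarding at most half of the paths, we may assume that each has at most $CN$ vertices. Call one of them the \emph{bridge} and the others \emph{teeth}. For large $N$ there are still at least $cN^{Q-1}$ teeth. The \emph{core} of a tooth is the union of its balls other than the first and last. It is connected and has diameter at least $2R$.

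\emph{Step 2: coloring the teeth.} Let $6\le q\le N$. Cover $B(o,21\lambda R)$ by at most $C(N/q)^Q$ \emph{test balls} of radius $q\eps$ with $q\eps$-separated centers in it. Each core meets at least $N/q$ test balls. So there are at least $cN^Q/q$ incidences between cores and test balls. Since $Q>1$, we can fix the constant $q$ so that this is at least twice the number of test balls. A test ball meets at most $Cq^Q$ cores. Hence at least $cN^Q$ test balls meet two different cores.

Give the teeth the colors $0$ and $1$ independently with equal probability. Each of these test balls meets cores of both colors with probability at least $1/2$. We can thus fix a coloring for which at least $cN^Q$ test balls meet cores of both colors.

\emph{Step 3: the domain.} Let $S_1$ be the union of the balls of $Y_1$ and of the teeth of color $1$ without their last vertices. Let $S_0$ be the union of the balls of $Y_0$ and of the teeth of color $0$ without their first vertices. Let $S_*$ be the union of the balls of the bridge, and $S:=S_0\cup S_1\cup S_*$. By construction, no ball of $S_0$ meets a ball of $S_1$. Among the balls of the bridge, only the first can meet $S_1$ and only the last can meet $S_0$. Put
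\[
h(x):=\sigma\eps/4+\tfrac12(d(x,o)-30\lambda R)_+.
\]
Each point of $S$ is joined in $S$ to $\xi([6R,R_0])$ by a curve of length at most $CR$, crossing the bridge if necessary. Join $x,y\in S$ by two such curves and a segment of $\xi$. The resulting curve has length at most $d(x,y)+CR$. Each of its points $z$ is within length $CR+d(z,o)\le CNh(z)$ of an endpoint. Lemma \ref{lem:thick} now gives a bounded $CN$-uniform domain $\Omega$ with $S\subset\Omega\subset S[h]$. It contains $o$ and $\xi(R_0)$.

Disjoint balls $B_i$ are at least $\sigma\eps$ apart. Moreover, $B(x,h(x))$ misses $B(o,29\lambda R)$ whenever $h(x)>\sigma\eps/4$. It follows that
\[
S_0[h]\cap S_1[h]=\emptyset,\quad S_*[h]\cap S_1[h]\subset B(o,2R),\quad S_*[h]\cap S_0[h]\cap B(o,3R)=\emptyset.
\]
These sets are open, so we can define a locally Lipschitz function by
\[
u:=j\ \text{ on }S_j[h],\ j=0,1,\qquad u:=\min\{1,(3-d(\cdot,o)/R)_+\}\ \text{ on }S_*[h].
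\]
It vanishes outside $B(o,22\lambda R)$ and satisfies $\Lip u\le R^{-1}\chi_{S_*[h]}$. As $\mu(S_*[h])\le CN\eps^Q$, the bounds for $u$ follow.

Let $f$ be an extension of $u|_\Omega$, and let $\nu_f$ be $\|Df\|$ or $g_f\,d\mu$. If a test ball $B$ meets cores of both colors, then $2B$ contains a ball $B_i$ on which $f=0$ and another on which $f=1$. By the Poincar\'e inequality, $\nu_f(4\lambda B)\ge c\eps^{Q-1}$. The balls $4\lambda B$ have bounded overlap, so
\[
\nu_f(B(o,CR))\ge cN^Q\eps^{Q-1}=cNR^{Q-1}.
\]
H\"older's inequality completes the proof.
\end{proof}

The second example is a domain of small measure that contains a sphere.

\begin{proposition}\label{prop:sphere}
Let $N\ge1$ and $0<2R<\diam(X)$. There are $o\in X$, $R'\in[R,2R]$ and a $CN$-uniform domain $\Omega\subset B(o,50R)$ that contains $o$ and the nonempty set $Z:=\{x:d(x,o)=R'\}$, and satisfies $\mu(\Omega)\le CN^{1-Q}R^Q$.
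\end{proposition}

\begin{proof}
Let $o$ be an endpoint of a geodesic of length $2R$. Apply the weak type maximal inequality on $\R$ to the image of $\mu|_{B(o,3R)}$ under $d(\cdot,o)$. This gives $R'\in[R,2R]$ with
\[
\mu(\{x:|d(x,o)-R'|<s\})\le CsR^{Q-1}\qquad\text{for }0<s\le R.
\]
Put $s_k:=2^{2-k}R$ and $Z_0:=\{o\}$. For $k\ge1$ let $Z_k$ be a maximal $s_k$-separated subset of $Z$. Then $\#Z_k\le C2^{k(Q-1)}$. Fix $m\ge1$ with $2^m\ge N^{Q-1}$. For $k<m$, let $J_k$ be a union of geodesics, one for each pair $z\in Z_k$, $z'\in Z_k\cup Z_{k+1}$ with $d(z,z')\le10s_k$. Let $J_m:=\bigcup_{z\in Z_m}B(z,s_m)$, which contains $Z$. Set
\[
S:=\bigcup_{k=0}^mJ_k,\qquad h(x):=\max\Big\{\frac{s_m}N,\ \max_{0\le k\le m}\Big(\frac{s_k}N-\dist(x,J_k)\Big)\Big\}.
\]
Then $h\ge s_k/N$ on $J_k$, and $S[h]\subset\bigcup_kJ_k^{s_k/N}\subset B(o,50R)$. Therefore
\[
\mu(S[h])\le C\sum_{k<m}2^{k(Q-1)}N(s_k/N)^Q+C2^{m(Q-1)}s_m^Q\le CN^{1-Q}R^Q.
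\]

It remains to check \eqref{eq:skeleton} with $CN$ in place of $N$. Let $x\in J_i$ and $y\in J_j$. Let $k\ge0$ be the largest index with $s_k\ge\max\{d(x,y),4s_i,4s_j\}$, or $k:=0$ if there is none. From $x$ move in $J_i$ to $Z_i$, and then to nearest points of $Z_{i-1},\dots,Z_k$ along $J_{i-1},\dots,J_k$. This takes length at most $10s_i+2s_k$. Do the same from $y$. The two points reached coincide if $k=0$. Otherwise they are at most $10s_k$ apart, and we join them in $J_k$. The whole curve has length at most
\[
Cs_k\le C(d(x,y)+s_i+s_j)\le CN(d(x,y)+h(x)).
\]
On a piece taken from $J_l$, the length to one of the endpoints is at most $Cs_l\le CNh$. Lemma \ref{lem:thick} now provides $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
We apply the two propositions in the length metric, and balls below refer to that metric. We take $N:=A/C$, with $C$ so large that the domains are $A$-uniform for the original metric.

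If $AT\ge1$, use Proposition \ref{prop:comb} with $R_0:=2LT$ and $R\le\min\{R_0/8,N^{(1-Q)/p}\}$. The diameter of $\Omega$ in the original metric exceeds $T$. The norm of $u$ is at most $CN^{(1-Q)/p}R^{Q/p-1}$, and the norm of any extension is at least $cNR^{Q/p-1}$. The ratio is at least $cA^{1+(Q-1)/p}$, as required. For $p=1$ the same example gives $\|Df\|(X)\ge cA^Q\|Du\|(\Omega)$ and $\|Df\|(X)>0$ for every extension $f$. This proves the last assertion.

If $AT<1$, use Proposition \ref{prop:sphere} with $R:=2LT$, and let $u:=1$. Again $\diam(\Omega)>T$, and the norm of $u$ is at most $CN^{(1-Q)/p}R^{Q/p}$. Let $f$ be an extension supported in $\Omega^T\subset B(o,51R)$. Define $\tilde f:=1$ in $B(o,R')$ and $\tilde f:=f$ elsewhere. Since $f=1$ in a neighborhood of $Z$, we have $g_{\tilde f}\le g_f$, or $\|D\tilde f\|\le\|Df\|$ in the $\BV$ case. As $T<c\diam(X)$, regularity gives a ball $B(o,CR)$ whose measure is at least twice that of $B(o,51R)$. In this ball, $\tilde f$ takes each of the values $0$ and $1$ on a set of measure at least $cR^Q$. By \eqref{eq:PI}, the norm of $f$ is at least $cR^{Q/p-1}$. The ratio is at least $cA^{(Q-1)/p}/T$, which completes the proof.
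\end{proof}

\end{document}
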